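\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\gen}{\mathfrak g}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\db}{\mathbf d}
\newcommand{\eb}{\mathbf e}
\newcommand{\fb}{\mathbf f}
\newcommand{\hb}{\mathbf h}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title[Serre relations on the affine Grassmannian]
{On the Serre relations for the Lefschetz operators on the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vasserot showed that the Lefschetz operators attached to the Levi subgroups of
semisimple rank one of a reductive group $G$ define an action of the dual group
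$G^\vee$ on the cohomology of any $G(O)$-equivariant perverse sheaf on the
affine Grassmannian. His argument uses convolution to reduce to minuscule and
quasi-minuscule Schubert varieties in rank two, which are then examined case by
case. We give a short uniform proof, which uses neither convolution nor the
geometric Satake equivalence. The localization theorem makes an equivariant
first Chern class diagonalizable, and the Serre relation expresses the absence
of a Jordan block.
\end{abstract}

\maketitle

\section{Notation and background on affine Grassmannians}

\subsection{}
Throughout, $G$ is a connected reductive group over $\CC$ with Lie algebra
$\gen$ and dual group $G^\vee$. We fix a Borel subgroup $B=TU$, with $T$ a
maximal torus and $U$ the unipotent radical. The weight and coweight lattices
$X$, $X^\vee$ are paired by $(\ ,\ )$. We write $R$ for the root system, $W$ for
the Weyl group, $\rho$ for the half sum of the positive roots, and
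$\alpha_i,\alpha_i^\vee,s_i$ ($i\in I$) for the simple roots, coroots and
reflections. The letters $\mu,\nu,\xi$ denote coweights, and $\mu\le\nu$ means
that $\nu-\mu$ is a sum of simple coroots. A coweight $\xi$ is regular if
$(\alpha,\xi)\neq0$ for all $\alpha\in R$. The form
$$\kappa(\mu,\nu)=\sum_{\alpha\in R}(\alpha,\mu)(\alpha,\nu)$$
is $W$-invariant, and is positive definite on the coroot lattice.

\subsection{}
Put $K=\CC((t))$, $O=\CC[[t]]$ and $\Gr=\Gr^G=G(K)/G(O)$. All ind-schemes are
given their reduced structure. A coweight $\mu$ defines an element $t^\mu$ of
$T(K)$, and a point of $\Gr$ denoted in the same way. If $\GG_m$ acts on $\Gr$
through a regular coweight, its fixed points are the $t^\mu$. The orbits
$S_\mu=U(K)\cdot t^\mu$ form a partition of $\Gr$.

Let $\Pc_G$ denote the category of $G(O)$-equivariant perverse sheaves of
$\CC$-vector spaces on $\Gr$ supported on finitely many orbits. For
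$\Ec\in\Pc_G$ put
$$V=H^*(\Gr,\Ec),\qquad V_\mu=H_c^{2(\rho,\mu)}(S_\mu,\Ec).$$
By \cite[Proposition 3.1, Theorems 3.5 and 3.6]{MV},
\begin{gather}
\overline{S_\mu}=\bigsqcup_{\nu\le\mu}S_\nu,\tag{a}\\
H^k_c(S_\mu,\Ec)=0\quad\text{if }k\neq2(\rho,\mu),\tag{b}\\
V=\bigoplus_\mu V_\mu.\tag{c}
\end{gather}
The projection onto $V_\mu$ in (c) is the restriction to $\overline{S_\mu}$ in
degree $2(\rho,\mu)$. We say that an endomorphism of $V$ has \emph{weight} $\nu$
if it maps $V_\mu$ into $V_{\mu+\nu}$ for all $\mu$.

\subsection{}
We shall need to know how (1.2.c) behaves on unions of orbits $S_\mu$. Let $Y$
be the support of $\Ec$. It is a projective variety which meets finitely many
$S_\mu$. All our constructions are additive in $\Ec$, so we assume that $Y$ lies
in one connected component of $\Gr$. Then $2(\rho,\mu)$ has the same parity for
all the $S_\mu$ which meet $Y$.

For $\Sigma\subset X^\vee$ put $Y_\Sigma=Y\cap\bigcup_{\mu\in\Sigma}S_\mu$. Call
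$\Sigma$ an \emph{upper set} if $\mu\in\Sigma$ and $\nu\geq\mu$ imply
$\nu\in\Sigma$. In this case $Y_\Sigma$ is open in $Y$, by (1.2.a). When the
strata $Y\cap S_\mu$ are added one at a time, all connecting maps in compactly
supported cohomology vanish, by (1.2.b) and parity. Hence for upper sets
$\Sigma'\subset\Sigma$ there is an exact sequence of $H^*(Y)$-modules
\begin{equation}
0\to H^*_c(Y_{\Sigma'},\Ec)\to H^*_c(Y_\Sigma,\Ec)\to
H^*_c(Y_{\Sigma\setminus\Sigma'},\Ec)\to0,\tag{a}
\end{equation}
each term of which is an iterated extension of the corresponding spaces $V_\mu$.

Since $\nu>\mu$ implies $(\rho,\nu)>(\rho,\mu)$, the restriction map
$H_c^{2(\rho,\mu)}(Y_{\geq\mu},\Ec)\to V_\mu$ is bijective. Its inverse, followed
by extension by zero, embeds $V_\mu$ in $H_c^*(Y_\Sigma,\Ec)$ for every upper set
$\Sigma$ containing $\mu$. These embeddings split the extensions, so that
\begin{equation}
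H^*_c(Y_\Sigma,\Ec)=\bigoplus_{\mu\in\Sigma}V_\mu,\tag{b}
\end{equation}
and the maps in (a) become the obvious inclusion and projection. For
$\Sigma=X^\vee$ we recover (1.2.c), because $Y_{\geq\mu}$ misses
$\overline{S_\nu}$ when $\nu\neq\mu$ and $(\rho,\nu)=(\rho,\mu)$.

\subsection{}
A parabolic subgroup $P\supset B$ with Levi factor $M\supset T$ gives maps
$$\Gr\xleftarrow{\ \gamma\ }\Gr^P\xrightarrow{\ \pi\ }\Gr^M .$$
We also regard $\Gr^M$ as a subset of $\Gr$. Its connected components
$\Gr^{M,\theta}$ are indexed by the cosets $\theta\subset X^\vee$ of the coroot
lattice of $M$. The map $\gamma$ is a locally closed embedding on each
$\pi^{-1}(\Gr^{M,\theta})$, and it identifies $\pi^{-1}(S^M_\mu)$ with $S_\mu$,
where $S^M_\mu\subset\Gr^M$ is the analogue of $S_\mu$.

Put $\res^M\Ec=\pi_!\gamma^*\Ec$. On $\Gr^{M,\theta}$ the shifted complex
$(\res^M\Ec)[2(\rho-\rho_M,\theta)]$ is a semisimple object of $\Pc_M$; see
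\cite[Section 5.3]{BD} or \cite{BR}. Base change gives
$H^*_c(S_\mu,\Ec)=H^*_c(S_\mu^M,\res^M\Ec)$. Summing over $\mu$, and using
(1.2.c) for $G$ and for $M$, we obtain the identification
\begin{equation}
V=H^*(\Gr^M,\res^M\Ec).\tag{a}
\end{equation}

\subsection{}
For $i\in I$ let $M_i$ be the Levi subgroup with roots $\pm\alpha_i$. Every
component of $\Gr^{M_i}$ is a translate, by some $t^\mu$, of the neutral
component $\Gr^{SL(2)}$. Its second integral cohomology group is therefore
infinite cyclic. Let $\Lc_i$ be the level one line bundle on $\Gr^{M_i}$: on
each component, $c_1(\Lc_i)$ is the ample generator.

On $\Gr$ we use the determinant bundle $\Lc$ of the adjoint representation. A
point $gG(O)$ defines the lattice $\Lambda=\Ad(g)\gen(O)$ in $\gen(K)$, and the
fiber of $\Lc$ at this point is
$$\det\bigl(\Lambda/t^m\gen(O)\bigr)^{-1}\otimes
\det\bigl(\gen(O)/t^m\gen(O)\bigr),\qquad m\gg0.$$
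This bundle is $T$-equivariant. The following properties are well known.

\begin{lemma}
\textup{(a)} A coweight $\xi$ acts on the fiber of $\Lc$ at $t^\mu$ with weight
$\kappa(\mu,\xi)$.

\textup{(b)} For $P$, $M$ as in 1.4, the $T$-equivariant bundles $\gamma^*\Lc$
and $\pi^*(\Lc|_{\Gr^M})$ are isomorphic.

\textup{(c)} There is an integer $q_i>0$ such that
$c_1(\Lc)=q_i\,c_1(\Lc_i)$ on all of $\Gr^{M_i}$.
\end{lemma}

\begin{proof}
(a) At the point $t^\mu$, a root $\alpha$ occurs $m-(\alpha,\mu)$ times in
$\Lambda/t^m\gen(O)$, and $m$ times in $\gen(O)/t^m\gen(O)$.

(b) The $P$-module $\gen$ has a filtration whose associated graded module is
$\gen$, with $P$ acting through $M$. Over $\Gr^P$ it induces a filtration of
$\Lambda$, and passing to the associated graded does not change the determinant.

(c) The map $gG(O)\mapsto\Lambda$ is finite on projective subvarieties, and
$\Lc$ is the pull-back of the Pl\"ucker bundle. So $\Lc$ is ample, which gives
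$q_i>0$ on the neutral component. Translation by $t^\mu$ changes $\Lc$ only by
tensoring it with a constant line. Hence the same $q_i$ works on every
component.
\end{proof}

\section{The operators $\eb_i$, $\fb_i$, $\hb_i$}

\subsection{}
The following definitions are those of \cite[2.1]{V}. Identify $V$ with
$H^*(\Gr^{M_i},\res^{M_i}\Ec)$ by (1.4.a), and let $\eb_i\in\End(V)$ be the cup
product with $c_1(\Lc_i)$. Let $\hb_i$ act on $V_\mu$ by the scalar
$(\alpha_i,\mu)$. This scalar is the degree of $V_\mu$ once $\res^{M_i}\Ec$ is
shifted to be perverse. The hard Lefschetz theorem \cite[6.2.10]{BBD}, applied
on each component of $\Gr^{M_i}$, thus completes $\eb_i,\hb_i$ in a unique way
to an $\mathfrak{sl}(2)$-triple $(\eb_i,\hb_i,\fb_i)$.

\begin{theorem}[Vasserot]
Let $\Ec\in\Pc_G$. There is a representation of $G^\vee$ on $H^*(\Gr,\Ec)$, with
weight spaces $V_\mu$, in which the Chevalley generators act by
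$\eb_i,\fb_i,\hb_i$, $i\in I$.
\end{theorem}

\subsection{}
The proof in \cite{V} shows first that the operators are derivations for the
convolution product. It then reduces to rank two, and invokes the theorem of
Ng\^o and Polo \cite{NP} that the minuscule and quasi-minuscule sheaves generate
$\Pc_G$. Finally it checks $[\eb_i,\fb_j]=0$ on the corresponding Schubert
varieties, with a separate computation for $G_2$. Nakajima's analogous
construction in affine type $A$ \cite{N} also goes through rank two and tensor
products. Alternatively, one may assume the geometric Satake equivalence and
locate $c_1(\Lc)$ in the Lie algebra of the Tannakian group. This is Ginzburg's
approach \cite{G}; see also \cite[Section 5]{YZ} and \cite[Section 4]{BKK}.

We use none of these steps. Apart from Section 1 and the definition of $\fb_i$,
our only geometric input is the localization theorem for $\GG_m$ with constant
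coefficients.

Several ingredients are borrowed. The first assertion of Lemma 2.3 and the
passage from the Lie algebra to the group are in \cite[2.2]{V}. The splitting
used in 1.3 and 3.1 is that of Yun and Zhu \cite[Lemma 2.2]{YZ}. The formulas
(2.3.a) and (3.1.b) are known in the setting of the Satake equivalence
\cite{G,YZ,BKK}, and we prove them here without it. In that setting, Baumann,
Kamnitzer and Knutson \cite{BKK} relate equivariant multiplicities to the
diagonalization of a regular Cartan element plus a principal nilpotent. Our
contribution is to argue in the opposite direction, and to deduce the Serre
relations from diagonalizability. We do not know of an earlier use of this
argument.

\subsection{}
Let $\eb\in\End(V)$ be the cup product with $c_1(\Lc)$.

\begin{lemma}
The operators $\eb_i$, $\fb_i$ have weights $\alpha_i^\vee$, $-\alpha_i^\vee$,
and
\begin{equation}
\eb=\sum_{i\in I}q_i\,\eb_i.\tag{a}
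\end{equation}
\end{lemma}

\begin{proof}
On the component of $\Gr^{M_i}$ containing $t^\mu$, the cohomology of
$\res^{M_i}\Ec$ is $\bigoplus_{r\in\ZZ}V_{\mu+r\alpha_i^\vee}$, and the $r$-th
summand has degree $2(\rho,\mu)+2r$. The operators $\eb_i$, $\fb_i$ preserve this
sum and have degrees $2$, $-2$. This proves the first assertion.

Let $v\in V_\mu$. By (1.3.b),
$$\eb v\in H_c^{2(\rho,\mu)+2}(Y_{\geq\mu},\Ec)
=\bigoplus_{k\in I}V_{\mu+\alpha_k^\vee}.$$
To compute the $i$-th component, put $\Sigma=\mu+\ZZ_{\geq0}\alpha_i^\vee$. The
complement of $\Sigma$ in $\{\nu\geq\mu\}$ is an upper set, and
$Z=\bigcup_{\nu\in\Sigma}S_\nu^{M_i}$ is open in $\Gr^{M_i}$. Restriction, base
change and extension by zero give maps
$$H^*_c(Y_{\geq\mu},\Ec)\to H_c^*(Y_\Sigma,\Ec)=H^*_c(Z,\res^{M_i}\Ec)
\to H^*(\Gr^{M_i},\res^{M_i}\Ec).$$
By 1.3, applied to $G$ and to $M_i$, the composite is the identity on $V_\nu$ for
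$\nu\in\Sigma$, and is zero on the other summands. By (1.5.b), (1.5.c) and the
projection formula, it intertwines $c_1(\Lc)$ with $q_i\,c_1(\Lc_i)$. So the
$i$-th component of $\eb v$ is $q_i\eb_iv$.
\end{proof}

\subsection{}
In Section 3 we prove the Serre relation
\begin{equation}
(\ad\eb_j)^{1-(\alpha_j,\alpha_i^\vee)}\,\eb_i=0\qquad(i\neq j).\tag{a}
\end{equation}
Let us check that it implies the theorem. Put $a=(\alpha_j,\alpha_i^\vee)\le0$.
Lemma 2.3 gives $[\hb_j,\eb_i]=a\eb_i$ and $[\hb_j,\fb_i]=-a\fb_i$. Regard
$\End(V)$ as a finite dimensional $\mathfrak{sl}(2)$-module, through
$E=\ad\eb_j$, $H=\ad\hb_j$, $F=\ad\fb_j$. The vector $E^{2-a}F\eb_i$ is a linear
combination of $FE^{2-a}\eb_i$ and $E^{1-a}\eb_i$, so it vanishes by (a). But
$E^{2-a}$ is injective on the $(a-2)$-eigenspace of $H$, which contains $F\eb_i$.
Hence
$$[\eb_i,\fb_j]=0\qquad(i\neq j).$$
Exchanging $i$ and $j$ we get $E\fb_i=0$. Since $H\fb_i=-a\fb_i$, it follows that
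$F^{1-a}\fb_i=0$.

The $\hb_i$ commute and $[\eb_i,\fb_i]=\hb_i$, so all the relations of Serre's
presentation \cite[Chapter VI]{S} hold. Thus the derived algebra of
$\mathrm{Lie}(G^\vee)$ acts on $V$. The grading (1.2.c) is an action of the
maximal torus of $G^\vee$, whose character lattice is $X^\vee$. By Lemma 2.3 the
two actions combine into a finite dimensional $\mathrm{Lie}(G^\vee)$-module. This
module integrates to $G^\vee$, because it does so on the maximal torus.

\section{Proof of the Serre relation}

\subsection{}
For a coweight $\xi$, let $\db_\xi\in\End(V)$ act on $V_\mu$ by the scalar
$\kappa(\mu,\xi)$.

\begin{lemma}
If $\xi$ is regular, then $\db_\xi+\eb$ is diagonalizable.
\end{lemma}

\begin{proof}
Let $A=\GG_m$ act on $Y$ through $\xi$. Write $H_A^*(\mathrm{pt})=\CC[u]$, where
$u$ is the first Chern class of the character of weight one. Let $c\in H^2_A(Y)$
be the equivariant first Chern class of $\Lc$. By (1.5.a), and (1.5.b) for $P=B$,
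\begin{equation}
c|_{Y\cap S_\mu}=\kappa(\mu,\xi)\,u.\tag{a}
\end{equation}

By (1.2.b) the Leray spectral sequence for $H^*_{A,c}(S_\mu,\Ec)$ has a single
row. So this module is $V_\mu[u]=V_\mu\otimes\CC[u]$, and it lives in the degrees
$2(\rho,\mu)+2r$, $r\geq0$. The parity and degree arguments of 1.3 therefore
apply to equivariant cohomology. They give
$$H^*_{A,c}(Y_\Sigma,\Ec)=\bigoplus_{\mu\in\Sigma}V_\mu[u]$$
for every upper set $\Sigma$, and setting $u=0$ recovers (1.3.b). In particular
$H_A^*(Y,\Ec)=V[u]$. For $v\in V_\mu$ we have
$$c\,v\in H_{A,c}^{2(\rho,\mu)+2}(Y_{\geq\mu},\Ec)
=uV_\mu\oplus\bigoplus_{k\in I}V_{\mu+\alpha_k^\vee}.$$
Restricting to $Y\cap S_\mu$ and using (a), we find that the term in $uV_\mu$ is
$\kappa(\mu,\xi)uv$. Setting $u=0$, we find that the rest is $\eb v$. Hence
\begin{equation}
c=u\,\db_\xi+\eb\quad\text{on }V[u].\tag{b}
\end{equation}

Let $m_1,\dots,m_s$ be the \emph{distinct} values of $\kappa(\mu,\xi)$ for
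$t^\mu\in Y$. Since $\xi$ is regular, the fixed locus $Y^A$ consists of points
$t^\mu$. By (a), the class $\prod_l(c-m_lu)$ restricts to zero on $Y^A$. The
localization theorem \cite[Theorem 6.2]{GKM} says that the kernel of
$H^*_A(Y)\to H^*_A(Y^A)$ is a torsion $\CC[u]$-module. So this class is torsion,
and it acts by zero on the free module $V[u]$. Putting $u=1$ in (b) we obtain
$\prod_l(\db_\xi+\eb-m_l)=0$.
\end{proof}

\subsection{}
Fix $i\neq j$. Put $n=1-(\alpha_j,\alpha_i^\vee)$ and
$\beta=\alpha_i^\vee+n\alpha_j^\vee$, so that $\beta$ is the weight of the left
side of (2.4.a). We look for a regular coweight orthogonal to $\beta$.

Choose $\xi_0$ in the coroot lattice and an integer $N>0$ such that
$\kappa(\mu,\xi_0)=N(\rho,\mu)$ for all $\mu$. A reflection fixing $\xi_0$ would
fix $\rho$, so $\xi_0$ is regular. Hence $\xi=s_j\xi_0$ is regular too. From
$s_j\rho=\rho-\alpha_j$ we get $\kappa(\mu,\xi)=N(\rho-\alpha_j,\mu)$, and in
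particular
\begin{equation}
\kappa(\alpha_j^\vee,\xi)=-N,\qquad\kappa(\alpha_i^\vee,\xi)=nN,\qquad
\kappa(\beta,\xi)=0.\tag{a}
\end{equation}

\subsection{}
Write $\db=\db_\xi$, and consider the nilpotent operator $x=-q_j\eb_j/N$. By
(3.2.a) we have $[x,\db]=-q_j\eb_j$. Hence conjugation by $\exp(x)$ takes
$\db+q_j\eb_j$ to $\db$. By (2.3.a) it takes $\db+\eb$ to $\db+y$, where
$$y=\sum_{k\neq j}\sum_{r\geq0}y_{k,r},\qquad
y_{k,r}=\frac{q_k}{r!}\,(\ad x)^r\,\eb_k .$$
The operator $y_{k,r}$ has weight $\alpha_k^\vee+r\alpha_j^\vee$. In particular
$y_{i,n}$ has weight $\beta$, so it commutes with $\db$ by (3.2.a).

By Lemma 3.1 there is a polynomial $p$ with simple roots such that $p(\db+y)=0$.
Expand $p(\db+y)$ into monomials in $\db$ and the $y_{k,r}$. The number of
factors $y_{k,r}$ in a monomial can be read from its weight: it is the sum of the
coefficients of the $\alpha_k^\vee$ with $k\neq j$. So a monomial of weight $0$
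has no such factor, and a monomial of weight $\beta$ has exactly one, which must
be $y_{i,n}$. The components of weights $0$ and $\beta$ of the equation
$p(\db+y)=0$ are therefore
$$p(\db)=0,\qquad p'(\db)\,y_{i,n}=0.$$
Since $p$ and $p'$ are coprime, the first equation shows that $p'(\db)$ is
invertible. Thus $y_{i,n}=0$, that is, $(\ad\eb_j)^n\eb_i=0$. This proves
(2.4.a), and with it the theorem.\qed

\begin{thebibliography}{GKM}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne,
\emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BD]{BD} A. Beilinson, V. Drinfeld,
\emph{Quantization of Hitchin's integrable system and Hecke eigensheaves},
preprint.

\bibitem[BKK]{BKK} P. Baumann, J. Kamnitzer, A. Knutson,
\emph{The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures},
Acta Math. 227 (2021), 1--101.

\bibitem[BR]{BR} P. Baumann, S. Riche,
\emph{Notes on the geometric Satake equivalence},
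in Lecture Notes in Math. 2221, Springer, 2018, 1--134.

\bibitem[G]{G} V. Ginzburg,
\emph{Perverse sheaves on a loop group and Langlands' duality},
arXiv:alg-geom/9511007.

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz, R. MacPherson,
\emph{Equivariant cohomology, Koszul duality, and the localization theorem},
Invent. Math. 131 (1998), 25--83.

\bibitem[MV]{MV} I. Mirkovi\'c, K. Vilonen,
\emph{Geometric Langlands duality and representations of algebraic groups over
commutative rings}, Ann. of Math. 166 (2007), 95--143.

\bibitem[N]{N} H. Nakajima,
\emph{Towards geometric Satake correspondence for Kac--Moody algebras: Cherkis
bow varieties and affine Lie algebras of type $A$}, arXiv:1810.04293.

\bibitem[NP]{NP} B. C. Ng\^o, P. Polo,
\emph{R\'esolutions de Demazure affines et formule de Casselman--Shalika
g\'eom\'etrique}, J. Algebraic Geom. 10 (2001), 515--547.

\bibitem[S]{S} J.-P. Serre,
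\emph{Alg\`ebres de Lie semi-simples complexes}, Benjamin, 1966.

\bibitem[V]{V} E. Vasserot,
\emph{On the action of the dual group on the cohomology of perverse sheaves on
the affine Grassmannian}, Compositio Math. 131 (2002), 51--60;
arXiv:math/0005020.

\bibitem[YZ]{YZ} Z. Yun, X. Zhu,
\emph{Integral homology of loop groups via Langlands dual groups},
Represent. Theory 15 (2011), 347--369.

\end{thebibliography}

\end{document}
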